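\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Aff}{\mathop{\rm Aff}\nolimits}
\newcommand{\SHAut}{\mathop{\rm SHAut}\nolimits}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{theoremN}{Theorem \ref{thm:normalizer}}
\newtheorem*{theoremG}{Theorem \ref{thm:G}}
\newtheorem*{theoremL}{Theorem \ref{thm:lamplighter}}

\title{Short Proofs on Affine Automorphisms of Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savchuk and Sidki characterized the affine automorphisms of a regular rooted tree
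as the normalizer of the group of shifts, and proved that a certain 4-state
automaton generates an index 2 extension of $\Z_2^2\wr\Z$. We give short
self-contained proofs of both results, and of their theorem on state-closed
actions of $\Z_2\wr\Z$. The main simplification concerns the automaton. Once the
letters in even and odd positions are separated, its states become elementary
$2\times2$ matrices followed by shifts, and the lamps are independent because
their leading terms are distinct.
\end{abstract}

\section*{Introduction}

The boundary of the rooted $d$-regular tree $X^*$ over the alphabet $X=\Z_d$ is
the module $\Z_d^\infty$ of all sequences over $\Z_d$. Adding a fixed sequence is
an automorphism of the tree, and these \emph{shifts} form an abelian group
$\Aff_I(X^*)$. For $d=2$ it is the group $\SHAut(X^*)$ of spherically homogeneous
automorphisms. Combining shifts with upper triangular matrices that have units on
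the diagonal, one gets the set $\Aff(X^*)$ of \emph{affine automorphisms}.

Affine maps have long been used to recognize lamplighter groups among automaton
groups. Grigorchuk, Nekrashevych and Sushchansky~\cite{gns} treated $\Z_2\wr\Z$
by means of affine maps of $\Z_2[[z]]$. The method was extended by Silva and
Steinberg~\cite{silva}, and was applied to bireversible automata by Skipper and
Steinberg~\cite{skipper}, Francoeur~\cite{francoeur}, and Caprace and
Vast~\cite{caprace}. Savchuk and Sidki~\cite{ss} studied the whole group
$\Aff(X^*)$ and obtained three principal theorems. We reprove all three, using no
result from~\cite{ss} or from the other papers cited. The first one is
\cite[Theorem~2.11]{ss}.

\begin{theoremN}
For every $d\geq2$, an automorphism of $X^*$ normalizes $\Aff_I(X^*)$ if and only
if it is affine. Thus, for $d=2$, the affine automorphisms are exactly those that
normalize $\SHAut(X^*)$.
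\end{theoremN}

The original proof computes the centralizer of $\Aff_I(X^*)$ by a case analysis
and then studies the automorphisms of $\Aff_I(X^*)$ induced by conjugation. Both
steps can be skipped, because the shifts act regularly on the boundary. The
argument we use instead is the classical one that identifies the normalizer of a
regular permutation group with its holomorph (see, e.g.,
\cite[Proposition~2.4]{caranti}), and we claim no novelty for that idea.

Most of the work in~\cite{ss} goes into the second theorem,
\cite[Theorem~3.10]{ss}. It describes a group in which elements of infinite order
had been found by Klimann, Picantin and Savchuk~\cite{kps}.

\begin{theoremG}
Let $\G$ be generated by $a=(d,d)\sigma$, $b=(c,c)$, $c=(a,b)$, $d=(b,a)$, and put
$x=ab$, $y=cd$, $t=ac$. Then
\[\G=\bigl(\langle x,y\rangle\wr\langle t\rangle\bigr)\rtimes\langle a\rangle
\cong\bigl(\Z_2^2\wr\Z\bigr)\rtimes\Z_2,\]
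with $x^a=x$, $y^a=y^{t^{-1}}$ and $t^a=t^{-1}$. Every element of $\G$ is affine.
\end{theoremG}

The proof in~\cite{ss}, which is the only earlier one known to us, takes eight
lemmas. It shows by wreath recursions that $t$ normalizes $\SHAut(X^*)$, computes
the states of all products $x^{p(t)}y^{q(t)}$, and rules out a minimal relation
by following it down the tree through several cases. Ahmed and
Savchuk~\cite{ahmed} later used a lighter version of that technique for a
different automaton. Our proof has two short steps. We read closed formulas for
$a,b,c,d$ directly off the automaton. We then observe that conjugating $x$ and
$y$ alternately by the involutions $a$ and $c$ raises a degree by one at each
step, so that no cancellation can occur. Neither Theorem~\ref{thm:normalizer} nor
the states of any product are needed.

The closest precedent is the work of Francoeur~\cite{francoeur}. For another
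family of automata, he uses power series whose coefficients are pairs, and proves
the independence of the lamps by looking at the pole of highest order at $1$. The
growth of degrees under alternating upper and lower elementary matrices is also a
standard device, familiar from Nagao's theorem~\cite{nagao}. Our contribution is
to find coordinates in which these ideas apply to $\G$.

The third theorem, \cite[Theorem~4.1]{ss}, was derived from the description of
virtual endomorphisms given by Dantas and Sidki~\cite{dantas}. We obtain it in a
more general form from one conjugation.

\begin{theoremL}
Let $G$ be a state-closed group of automorphisms of the binary tree in which the
solutions of $f^2=1$ form a subgroup $B$. Then there is $\gamma\in\Aut(X^*)$ such
that $G^\gamma$ is state-closed and $B^\gamma\leq\SHAut(X^*)$. In particular,
this holds when $G\cong\Z_2\wr\Z$ and $B$ is the base group.
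\end{theoremL}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:affine},
\ref{sec:example} and~\ref{sec:lamplighter} prove the three theorems in the order
stated. Section~\ref{sec:remarks} contains two remarks on the example.

\section{Preliminaries}
\label{sec:prelim}

Let $X=\Z_d$ with $d\geq2$. The vertices of the tree $X^*$ are the finite words
over $X$, and its boundary $X^\infty=\Z_d^\infty$ consists of the sequences
$\xi=\xi_0\xi_1\xi_2\ldots$, which we treat as row vectors. An automorphism of
$X^*$ is determined by its action on the boundary, and for every $n$
\begin{equation}
\label{eqn:prefix}
\text{two sequences agree in their first $n$ terms if and only if their images do.}
\end{equation}
Products are read from left to right, so $(gh)(\xi)=h(g(\xi))$, and
$g^h=h^{-1}gh$. All wreath products are restricted.

The \emph{state} $g|_w$ of $g\in\Aut(X^*)$ at a word $w$ is defined by
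$g(w\xi)=g(w)\,g|_w(\xi)$. It satisfies $(gh)|_w=g|_w\,h|_{g(w)}$. For $d=2$ we
write $g=(g|_0,g|_1)$ if $g$ fixes the two one-letter words, and
$g=(g|_0,g|_1)\sigma$ if it swaps them; the symbol $\sigma$ alone stands for
$(1,1)\sigma$. A system of such equations describes an \emph{automaton}: in state
$g$ it reads a letter $i$, writes $g(i)$, and moves to the state $g|_i$.

\begin{definition}
A subgroup of $\Aut(X^*)$ is \emph{state-closed} if it contains all states of its
elements. An automorphism $g$ is \emph{spherically homogeneous} if $g|_w$ depends
only on the length of $w$. The group of such automorphisms is $\SHAut(X^*)$.
\end{definition}

\section{Affine automorphisms and the normalizer}
\label{sec:affine}

Let $A=(a_{ij})_{i,j\geq0}$ be an upper triangular matrix over $\Z_d$ whose
diagonal entries are units, and let $\bb\in\Z_d^\infty$. The first $n$ terms of
\[\pi_{A,\bb}(\xi)=\bb+\xi A\]
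depend only on the first $n$ terms of $\xi$, and they do so bijectively, since
the upper left $n\times n$ corner of $A$ is invertible. Hence $\pi_{A,\bb}$ is an
automorphism of $X^*$.

\begin{definition}
The maps $\pi_{A,\bb}$ are the \emph{affine automorphisms}, and $\Aff(X^*)$ is
the set of all of them. The \emph{shifts} $\tau_\bw(\xi)=\xi+\bw$, where
$\bw\in\Z_d^\infty$, form the group $\Aff_I(X^*)$.
\end{definition}

For $d=2$, a spherically homogeneous automorphism flips the letters in some fixed
set of positions, so $\SHAut(X^*)=\Aff_I(X^*)$.

If $g=\pi_{A,\bb}$, then $g(\xi+\bw)=g(\xi)+\bw A$. In other words,
\begin{equation}
\label{eqn:conj}
(\tau_\bw)^g=\tau_{\bw A}.
\end{equation}

\begin{theorem}
\label{thm:normalizer}
For every $d\geq2$, an automorphism of $X^*$ normalizes $\Aff_I(X^*)$ if and only
if it is affine. Thus, for $d=2$, the affine automorphisms are exactly those that
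normalize $\SHAut(X^*)$.
\end{theorem}

\begin{proof}
Affine automorphisms normalize $\Aff_I(X^*)$ by~\eqref{eqn:conj}, because
$\bw\mapsto\bw A$ is bijective.

Conversely, let $g$ normalize $\Aff_I(X^*)$, and put $\bb=g(0)$. Then
$h=g\tau_{-\bb}$ normalizes $\Aff_I(X^*)$ and fixes $0$. For each $\bw$ we have
$\tau_\bw h=h\tau_{\bw'}$ for some $\bw'$, that is, $h(\xi+\bw)=h(\xi)+\bw'$ for
all $\xi$. Taking $\xi=0$ gives $\bw'=h(\bw)$. So $h$ is additive.

Let $\be_0,\be_1,\ldots$ be the unit vectors, and let $A$ be the matrix with rows
$h(\be_i)$. Comparing $k\be_i$ with $0$ in~\eqref{eqn:prefix}, we see that
$h(\be_i)$ begins with $i$ zeros and that $ka_{ii}\neq0$ for all nonzero
$k\in\Z_d$. So $A$ is upper triangular with units on the diagonal. Again
by~\eqref{eqn:prefix}, the first $n$ terms of $h(\xi)$ are those of
$h\bigl(\sum_{i<n}\xi_i\be_i\bigr)=\sum_{i<n}\xi_ih(\be_i)$, and hence those of
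$\xi A$. As $n$ is arbitrary, $h(\xi)=\xi A$ and $g=\pi_{A,\bb}$.
\end{proof}

\section{The 4-state example}
\label{sec:example}

From now on $X=\Z_2$, and the letter $d$ denotes a state. The group $\G$ is
generated by
\[a=(d,d)\sigma,\qquad b=(c,c),\qquad c=(a,b),\qquad d=(b,a).\]
We encode $\xi\in X^\infty$ by the pair of series $u=\sum u_nz^n$ and
$v=\sum v_nz^n$ in $\Z_2[[z]]$, where
\[u_n=1+\xi_{2n},\qquad v_n=1+\xi_{2n+1}.\]
Thus $u$ and $v$ mark the zeros of $\xi$ in the even and in the odd positions. We
also put
\[s=1+z+z^2+\cdots=\frac1{1+z}.\]

\begin{lemma}
\label{lem:formulas}
The generators of $\G$ are affine involutions, and they act as follows:
\[\begin{array}{ll}
b(u,v)=(u+(s+1)v,\ v),\qquad& a(u,v)=(u+(s+1)v+s,\ v),\\[2pt]
c(u,v)=(u,\ v+su),& d(u,v)=(u,\ v+su+s).
\end{array}\]
\end{lemma}

\begin{proof}
Give the label $0$ to the states $b,c$ and the label $1$ to the states $a,d$. The
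automaton alternates between $\{a,b\}$ and $\{c,d\}$. In $\{a,b\}$ it adds its
label to the letter it reads and keeps the label. In $\{c,d\}$ it copies the
letter and changes the label exactly when that letter is $0$.

Let $\varepsilon$ be the label of the initial state. If this state is $a$ or $b$,
then $v$ is unchanged and $u_n$ increases by $\varepsilon+v_0+\cdots+v_{n-1}$. So
$u$ increases by $\varepsilon s+(s+1)v$. If it is $c$ or $d$, then $u$ is
unchanged and $v_n$ increases by $\varepsilon+u_0+\cdots+u_n$. So $v$ increases
by $\varepsilon s+su$. This proves the formulas, and they define involutions
because the characteristic is $2$. In every case each letter increases by a
constant plus a sum of earlier letters, so the generators are affine.
\end{proof}

Write $[p,q]$ for the shift $(u,v)\mapsto(u+p,v+q)$, and put $x=ab$, $y=cd$,
$t=ac$. By Lemma~\ref{lem:formulas} and~\eqref{eqn:conj},
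\begin{equation}
\label{eqn:ac}
x=[s,0],\qquad y=[0,s],\qquad [p,q]^a=[p+(s+1)q,\ q],\qquad [p,q]^c=[p,\ q+sp].
\end{equation}
In particular, $a$ commutes with $x$, and $c$ commutes with $y$. Since
$t^{-1}=ca$, we get
\begin{equation}
\label{eqn:action}
x^a=x,\qquad y^a=y^{ca}=y^{t^{-1}},\qquad t^a=t^{-1}.
\end{equation}
Now arrange the conjugates of $x$ and $y$ along a single line, by defining the
\emph{lamps}
\[\ell_{2k}=x^{t^k},\qquad \ell_{2k+1}=y^{t^k}\qquad(k\in\Z).\]
They are shifts, so they are commuting involutions. By~\eqref{eqn:action} and
$c=at$,
\begin{equation}
\label{eqn:line}
\ell_n^{\,t}=\ell_{n+2},\qquad \ell_n^{\,a}=\ell_{-n},\qquad \ell_n^{\,c}=\ell_{2-n}.
\end{equation}

\begin{lemma}
\label{lem:lamps}
No product of a nonempty finite set of lamps with distinct indices is trivial.
\end{lemma}

\begin{proof}
We claim that for every $m\geq1$
\[\ell_{1-m}=[s^m+*,\ *],\qquad \ell_m=[*,\ s^m+*],\]
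where each $*$ is some polynomial in $s$ of degree less than $m$. For $m=1$ these
are $x$ and $y$. By~\eqref{eqn:line} we have $\ell_{-m}=\ell_m^{\,a}$ and
$\ell_{m+1}=\ell_{1-m}^{\,c}$, so~\eqref{eqn:ac} turns the claim for $m$ into the
claim for $m+1$.

Given a product $[p,q]$ as in the statement, take the largest $m\geq1$ such that
$\ell_{1-m}$ or $\ell_m$ occurs in it. By the claim, $p$ or $q$ is a polynomial
in $s$ of degree exactly $m$. Such a polynomial is a nonzero series: multiplied
by $(1+z)^m$, it becomes a polynomial in $z$ with value $1$ at $z=1$.
\end{proof}

\begin{theorem}
\label{thm:G}
We have
\[\G=\bigl(\langle x,y\rangle\wr\langle t\rangle\bigr)\rtimes\langle a\rangle
\cong\bigl(\Z_2^2\wr\Z\bigr)\rtimes\Z_2,\]
with $x^a=x$, $y^a=y^{t^{-1}}$ and $t^a=t^{-1}$. Every element of $\G$ is affine.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lamps}, the lamps generate the direct sum
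$L=\bigoplus_{k\in\Z}\langle x,y\rangle^{t^k}$, and
$\langle x,y\rangle\cong\Z_2^2$. For $k\neq0$ the element $t^k$ moves the lamps,
so it is not in the abelian group $L$. Hence
\[H=\langle x,y,t\rangle=L\rtimes\langle t\rangle
=\langle x,y\rangle\wr\langle t\rangle\cong\Z_2^2\wr\Z.\]
The involution $a$ normalizes $H$ and acts on it by~\eqref{eqn:action}. It is not
in $H$, because by~\eqref{eqn:line} the elements of $H$ translate the line of
lamps, while $a$ reflects it. Since $b=ax$, $c=at$ and $d=cy$, we conclude that
$\G=H\rtimes\langle a\rangle$. Finally, every element of $\G$ is a product of the
affine involutions $a,b,c,d$, and so is affine. In particular, the index 2
subgroup $H$ consists of affine automorphisms.
\end{proof}

\section{State-closed actions on the binary tree}
\label{sec:lamplighter}

The conjugation in the next proof is the standard change of transversal for a
state-closed group (see~\cite[Chapter~2]{nekrashevych}), which is also used
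in~\cite{ss}. The point is that nothing else is required.

\begin{theorem}
\label{thm:lamplighter}
Let $G$ be a state-closed group of automorphisms of the binary tree in which the
solutions of $f^2=1$ form a subgroup $B$. Then there is $\gamma\in\Aut(X^*)$ such
that $G^\gamma$ is state-closed and $B^\gamma\leq\SHAut(X^*)$. In particular,
this holds when $G\cong\Z_2\wr\Z$ and $B$ is the base group.
\end{theorem}

\begin{proof}
The group $B$ is abelian, and we may assume that it has an element $f\neq1$. Let
$w$ be a shortest word such that $h=f|_w$ swaps the two letters. Then $f$ fixes
$w$, so $h^2=(f^2)|_w=1$. Therefore $h\in B$, and $h=(g,g^{-1})\sigma$ for some
$g\in G$.

Define $\gamma$ level by level through the recursion
$\gamma=(\gamma,g^{-1}\gamma)$. For all $f_0,f_1$ we have
\[(f_0,f_1)^\gamma=\bigl(f_0^\gamma,\ (gf_1g^{-1})^\gamma\bigr),\qquad
\bigl((f_0,f_1)\sigma\bigr)^\gamma=\bigl((f_0g^{-1})^\gamma,\ (gf_1)^\gamma\bigr)\sigma.\]
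So $G^\gamma$ is state-closed and $h^\gamma=\sigma$.

Every element of $B^\gamma$ now commutes with $\sigma$, and hence has the form
$(e,e)$ or $(e,e)\sigma$ with $e\in G^\gamma$. Its square is $(e^2,e^2)=1$, so
$e\in B^\gamma$ as well. By induction on the level, all elements of $B^\gamma$
are spherically homogeneous.

In $\Z_2\wr\Z$ the base group has exponent $2$ and the quotient by it is
torsion-free, so the base group is the set of solutions of $f^2=1$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

The proof of Theorem~\ref{thm:G} suggests a more symmetric description of $\G$.
By~\eqref{eqn:line}, $\G=L\rtimes\langle a,c\rangle$ is the permutational wreath
product of $\Z_2$ with the infinite dihedral group, acting on $\Z$ through the
reflections in $0$ and $1$. The two copies of $\Z_2$ in $\Z_2^2\wr\Z$ correspond
to the two orbits of this action, the even and the odd integers.

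Lemma~\ref{lem:formulas} can also be checked against the data in~\cite{ss}. The
word $0^\infty$ is encoded by $(s,s)$, and $t(s,s)=(s^2+s,\ s^3+s^2+s)$. So the
letters of $t(0^\infty)$ in the even and in the odd positions have generating
series
\[s^2=\frac{1}{1+z^2}\qquad\text{and}\qquad s^3+s^2=\frac{z+z^2}{1+z^4}.\]
Interleaving them gives $(10011100)^\infty$, which is the vector found
in~\cite[Corollary~3.3]{ss}.

\end{document}
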